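\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\hg}{\mathfrak h}
\newcommand{\qg}{\mathfrak q}
\newcommand{\mg}{\mathfrak m}
\newcommand{\pg}{\mathfrak p}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
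\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Stable Einstein metrics on bundles over Grassmannians]{Stable Einstein metrics on homogeneous bundles over real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\subset\Or(k)$ be any closed subgroup. For large $N$, we classify the stable $\SO(N)$-invariant Einstein metrics on the quotient $V_k(\RR^N)/H$ of the Stiefel manifold. A $G$-stable Einstein metric exists if and only if $\RR^k$ is $H$-irreducible, and then it is unique up to scaling. It is stable under all variations, invariant or not, if and only if $\RR^k$ does not occur in its own symmetric square. In that case, if $H\ne\U(k/2)$, it is also dynamically stable for the Ricci flow.
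\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

An Einstein metric on a compact manifold, say $\Ric(g)=\rho g$, is a critical point of the total scalar curvature at fixed volume. It is called {\it stable} if $2\rho<\lambda_L$ and {\it unstable} if $\lambda_L<2\rho$, where $\lambda_L$ is the least eigenvalue of the Lichnerowicz Laplacian $\Delta_L$ on TT-tensors. On a homogeneous space $M=G/K$ one may test with $G$-invariant TT-tensors only. This gives the notions of {\it $G$-stable} and {\it $G$-unstable} metric, studied by Lauret \cite{Lau} and Lauret and Will \cite{LW}.

Almost all the Einstein metrics examined in \cite{LW} are $G$-unstable, and it was left open there whether the few $G$-stable ones are stable. For a long time, the known stable Einstein metrics with $\rho>0$ were all locally symmetric (see \cite{Koi,CH}). The space $E_7/\mathrm{PSO}(8)$ was proved to be stable in \cite{SSW}. Schwahn \cite{Sch} then found $112$ non-symmetric stable examples, whose $\nu$-stability was established in \cite{LT}. These metrics are all normal homogeneous. The results just mentioned, like the $G$-stability computations in \cite{LW,LL}, start from an explicitly known Einstein metric, and on most homogeneous spaces the invariant Einstein metrics have not been classified.

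In this paper, we determine the stable ones on a large class of spaces without solving the Einstein equations. Let $k\ge2$, $V:=\RR^k$, and let $H\subset\Or(k)$ be any closed subgroup, possibly finite. Consider
$$
M=V_k(\RR^N)/H=\SO(N)/\mathrm S(H\times\Or(N-k)),\qquad G=\SO(N),
$$
a bundle over the Grassmannian of $k$-planes with fiber $\Or(k)/H$. This class contains the Stiefel manifolds, flag manifolds with any second Betti number, and the orthogonal generalized Wallach spaces. The isotropy representation may have many summands and high multiplicities, and there may be many invariant Einstein metrics (see \cite{ADN,ASS}).

\begin{theorem}\label{main}
There exists $N_0$, depending only on $k$ and on the identity component of $H$, such that for every $N\ge N_0$ the space $M$ has a $G$-invariant Einstein metric $g_H$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Every $G$-invariant Einstein metric on $M$ which is not a multiple of $g_H$ is $G$-unstable.
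\item The metric $g_H$ is $G$-non-degenerate, of coindex $\dim\sym(V)^H-1$. Hence it is $G$-stable if $V$ is $H$-irreducible, and $G$-unstable otherwise.
\item Let $V$ be $H$-irreducible. Then $g_H$ is stable if $\Hom_H(V,S^2V)=0$, and unstable otherwise.
\item If $g_H$ is stable and $H$ is not conjugate to $\U(k/2)$, then the first positive eigenvalue of the Laplacian satisfies $\lambda_1>2\rho$, and $g_H$ is dynamically stable for the Ricci flow.
\end{enumerate}
\end{theorem}

Here are some consequences, all for large $N$ (see \S\ref{ex-sec}).
\begin{enumerate}[{\small$\bullet$}]
\item Every irreducible representation of a compact group whose image contains $-I$ produces an infinite series of stable Einstein manifolds. They are simply connected if $H$ is connected. The metrics are not normal with respect to $\SO(N)$ unless $H\supset\SO(k)$.
\item If $V$ is reducible, then {\it all} invariant Einstein metrics on $M$ are unstable.
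\item The difference between $G$-stability and stability is measured exactly by the $H$-invariants in $V\otimes S^2V$. Both possibilities occur infinitely often.
\end{enumerate}

The metric $g_H$ is close to the one induced by the embedding $V_k(\RR^N)\subset\RR^{Nk}$, and its existence is the easy part. For finite $H$ it is one of Jensen's metrics \cite{Jen}, and the spaces with two isotropy summands appear in \cite{DK}. The instability of $V_2(\RR^N)$ was proved in \cite{WW} (see also \cite{LW}).

Part (i) needs a priori estimates for arbitrary invariant Einstein metrics. We treat $N$ as a real parameter and differentiate the critical value along a semialgebraic curve of solutions. The resulting identity is combined with Bochner formulas, Bishop's inequality and the gap theorem of B\"ohm, Lafuente and Simon \cite{BLS}. For part (iii), a lower bound for $\Delta_L$ reduces the problem to three representations of $G$. On two of them, $\Delta_L$ can agree with $2\rho$ to leading order, and the TT conditions decide the sign of the next term.

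\begin{remark}
Our proof gives no explicit value for $N_0$. We do not treat the unitary and symplectic analogues, nor the dynamical stability for $H=\U(k/2)$.
\end{remark}

\section{Preliminaries}\label{preli}

\subsection{Stability}\label{stab-sec}
For a symmetric $2$-tensor $T$ on a compact Einstein manifold, set
$$
\cQ(T):=\la(\Delta_L-2\rho)T,T\ra_{L^2}=\|\nabla T\|^2-2\la\mathring RT,T\ra_{L^2}.
$$
Stability means that $\cQ>0$ on nonzero TT-tensors. The orthogonal complement of the TT-tensors consists of the tensors $fg+\delta^*\omega$, and $\Delta_L$ preserves this splitting. If $\omega$ is coclosed, then $\cQ(\delta^*\omega)\ge0$. Indeed, $\delta^*$ intertwines the Hodge Laplacian with $\Delta_L$, and the former is $\ge2\rho$ on coclosed $1$-forms (see \cite[Chapters 4 and 12]{Bes}).

A stable Einstein metric is a local maximum of the Yamabe functional (see \cite[Theorem C]{BWZ} and \cite[\S1]{Kro}). Kr\"oncke \cite{Kro} proved that such a local maximum is dynamically stable if $\lambda_1>2\rho$. This means that the normalized Ricci flow starting at any nearby metric exists for all time and converges, modulo diffeomorphisms, to a nearby Einstein metric.

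The invariant metrics on $G/K$ with $\Ric(g)=\rho g$ are the critical points of
$$
\Phi(g):=\Sc(g)+\rho\log\det g,
$$
where the determinant is taken relative to a fixed background metric. At a critical point, $\Phi''(g,T)=\rho\tr_gT$. On traceless invariant tensors, $\Phi''$ is the Hessian of $\Sc$ at fixed volume. These tensors split into trivial variations, which lie in the kernel of $\Phi''$, and invariant TT-tensors \cite[\S2.1]{LW}. Thus the coindex of $g$ is one less than the positive index of $\Phi''$. In particular, $g$ is $G$-unstable if some invariant $T$ satisfies
\begin{equation}\label{test}
\Phi''(T,T)>\rho\,(\tr_gT)^2/\dim M.
\end{equation}

\subsection{Einstein equations}\label{E-sec}
Put $n:=N-k\ge5$, $K:=\mathrm S(H\times\Or(n))$ and $Q(X,X'):=-\frac12\tr XX'$. We have $Q$-orthogonal decompositions
$$
\sog(k)=\hg\oplus\qg,\qquad \sog(N)=\hg\oplus\sog(n)\oplus\pg,\qquad \pg=\mg\oplus\qg .
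$$
Here $\mg\simeq V\otimes\RR^n$ consists of the matrices $Z=\left[\begin{smallmatrix}0&z\\-z^t&0\end{smallmatrix}\right]$, with $z$ of size $k\times n$. Set $d:=\dim\qg$. Matrices are measured in the Hilbert--Schmidt norm $|\cdot|$.

By Schur's lemma for $\SO(n)$, the $G$-invariant metrics on $M$ are the pairs $g=(P,B)$ of $H$-equivariant positive definite operators on $\qg$ and $V$, where
$$
g(X+Z,X+Z)=Q(PX,X)+\tr(z^tB^{-1}z),\qquad X\in\qg,\quad Z\in\mg.
$$
We also regard $P$ as an invariant metric on $F:=\SO(k)/H_0$, where $H_0$ is the identity component of $H$. Let $\{X_\alpha\}$ be a $Q$-orthonormal basis of $\qg$ with $PX_\alpha=x_\alpha X_\alpha$ and $x_1\le\dots\le x_d$, and put $e_\alpha:=X_\alpha/\sqrt{x_\alpha}$. Define two nonnegative invariant symmetric tensors on $F$ by
$$
\cY(X,X):=\tfrac14|B^{1/2}(PX)B^{1/2}|^2,\qquad \cE(X,X):=\tfrac14|B^{-1/2}[X,B]B^{-1/2}|^2 .
$$
Let $Y:=\sum\cY(e_\alpha,e_\alpha)$ and $E:=\sum\cE(e_\alpha,e_\alpha)$ be their traces.

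The Killing form of $\sog(N)$ is $-2(N-2)Q$. If $B$ is diagonal, the only structural constants involving $\mg$ are the numbers $(X_\alpha)_{ij}^2$, each repeated $n$ times. The usual formula for the scalar curvature \cite[\S2.6]{LW} therefore gives
\begin{equation}\label{scal}
\Sc(g)=\Sc(P)+n(N-2)\tr B-nY-nE.
\end{equation}
Invariant Einstein metrics on $M$ have $\rho>0$, and we normalize them by $\rho=n$. Then $\Phi=n\cF_n$, where
\begin{equation}\label{F}
\cF_n(P,B):=(n+k-2)\tr B-n\log\det B+\log\det P-Y-E+\tfrac1n\Sc(P).
\end{equation}
This makes sense for every real $n>0$. Its critical points are the solutions to
\begin{align}
\Ric(P)&=n(I-\cY+\cE),\label{E1}\\
(n+k-2)B-nI&=\nabla Y+\nabla E.\label{E2}
\end{align}
In \eqref{E1}, tensors are identified with operators by means of the metric $P$. In \eqref{E2}, gradients refer to the variations $B^{1/2}e^{tf}B^{1/2}$, $f\in\sym(V)$. One has $\nabla Y\ge0$, $\tr\nabla Y=2Y$ and $\tr\nabla E=0$. Taking traces,
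\begin{equation}\label{traces}
\Sc(P)=n(d-Y+E),\qquad (n+k-2)\tr B=nk+2Y.
\end{equation}

\subsection{Curvature of the fiber}\label{F-sec}
Complete $\{X_\alpha\}$ with a $Q$-orthonormal basis $\{X_\eta\}$ of $\hg$. Set $x_\eta:=0$ and $[\alpha\beta\gamma]:=Q([X_\alpha,X_\beta],X_\gamma)^2$. By invariance of $P$,
\begin{equation}\label{inv}
\eta\in\hg,\quad[\alpha\beta\eta]\ne0\qquad\Longrightarrow\qquad x_\alpha=x_\beta.
\end{equation}
Indices related by $<$ always belong to $\qg$. According to \cite[7.30]{Bes}, the sectional curvature of the plane spanned by $e_\alpha,e_\beta$ is
$$
\sec_{\alpha\beta}=\sum_{\eta\in\hg}\frac{[\alpha\beta\eta]}{x_\alpha}+\sum_{\gamma\in\qg}[\alpha\beta\gamma]\,\frac{(x_\alpha-x_\beta)^2+2x_\gamma(x_\alpha+x_\beta)-3x_\gamma^2}{4x_\alpha x_\beta x_\gamma}.
$$
For $\alpha<\beta<\gamma$, put
$$
p_{\alpha\beta\gamma}:=[\alpha\beta\gamma]\,\frac{x_\gamma^2-(x_\beta-x_\alpha)^2}{x_\alpha x_\beta x_\gamma}\ \ge\ \frac{[\alpha\beta\gamma]}{x_\beta}.
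$$
This triple contributes exactly $\frac12p_{\alpha\beta\gamma}$ to $\sec_{\alpha\gamma}+\sec_{\beta\gamma}$. It contributes at least $-\frac34p_{\alpha\beta\gamma}$ to $\sec_{\alpha\beta}$: with $w:=x_\beta-x_\alpha$, the numerator is at least $w^2+2x_\gamma w-3x_\gamma^2\ge-3(x_\gamma^2-w^2)$. Hence, for each $\gamma$,
\begin{equation}\label{secsum}
\sum_{\alpha<\gamma}\sec_{\alpha\gamma}\ge\tfrac12\sum_{\alpha<\beta<\gamma}p_{\alpha\beta\gamma}+\sum_{\alpha<\gamma,\,\eta\in\hg}\frac{[\alpha\gamma\eta]}{x_\gamma}-\tfrac34\sum_{\alpha<\gamma<\beta}p_{\alpha\gamma\beta}.
\end{equation}
In particular, $\Ric(P)(e_d,e_d)\ge0$. Summing all the sectional curvatures gives
\begin{equation}\label{ScP}
\Sc(P)=\tfrac12\sum_{\alpha<\beta<\gamma}[\alpha\beta\gamma]\,\sigma_{\alpha\beta\gamma}+2\sum_{\alpha<\beta,\,\eta\in\hg}\frac{[\alpha\beta\eta]}{x_\alpha},
\end{equation}
where the symmetric function $\sigma$ is given by
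$$
\sigma_{\alpha\beta\gamma}:=\frac4{x_\gamma}-\frac{(x_\gamma-x_\alpha-x_\beta)^2}{x_\alpha x_\beta x_\gamma}.
$$

Let $\cI$ be a set of indices corresponding to a sum of eigenspaces of $P$, and put $r_\cI:=\sum_{\alpha\in\cI}\Ric(P)(e_\alpha,e_\alpha)$. Scaling these eigenspaces in \eqref{ScP}, we find that $r_\cI$ is the sum of the following contributions of unordered triples:
\begin{equation}\label{contr}
\begin{array}{ll}
\frac12[\alpha\beta\gamma]\,\sigma_{\alpha\beta\gamma}, & \alpha,\beta,\gamma\in\cI,\\[1mm]
2[\alpha\beta\gamma]/x_\alpha, & \alpha,\beta\in\cI,\quad\gamma\in\hg,\\[1mm]
{[\alpha\beta\gamma]}\,(x_\alpha+x_\beta-x_\gamma)/(x_\alpha x_\beta), & \alpha,\beta\in\cI,\quad\gamma\in\qg\setminus\cI,\\[1mm]
\frac12[\alpha\beta\gamma]\,(x_\alpha^2-(x_\beta-x_\gamma)^2)/(x_\alpha x_\beta x_\gamma), & \alpha\in\cI,\quad\beta,\gamma\in\qg\setminus\cI.
\end{array}
\end{equation}

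From now on, $C$, $c$ and the constants implicit in $O(\cdot)$ never depend on $n$.

\section{Two estimates on the fiber}\label{fiber-sec}

\begin{lemma}\label{bochner}
For every pair $(P,B)$,
$$
\la\Ric(P),\cE-\cY\ra\le C\big(|\nabla E|^2+(E+|\nabla E|)Y\big),
$$
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Give the space of positive definite matrices the nonpositively curved metric $\frac14\tr(\beta^{-1}d\beta)^2$, and consider the equivariant map $\beta(aH_0):=aBa^{-1}$ on $F$. The pullback metric is $\cE$. The tension field $\tau$ is equivariant, so the first variation of energy shows that $|\tau|$ is a fixed multiple of $|\nabla E|$. Integrating the Bochner formula of \cite{ES} gives $\la\Ric(P),\cE\ra\le|\tau|^2$.

Now let $\{Z_a\}$ be a $Q$-orthonormal basis of $\sog(k)$, with Killing fields $Z_a^*$ on $F$. The function
$$
\sum_{a,b}\tr(Z_a^t\beta Z_b\beta)\,\la Z_a^*,Z_b^*\ra
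$$
is invariant, hence constant. Change basis by the square root of the coefficient matrix at the origin $o$. The function becomes $\sum\varphi_{ab}\la W_a,W_b\ra$, where the $W_a$ are Killing fields, $\varphi_{ab}(o)=\delta_{ab}$, and $\sum W_a\otimes W_a=4\cY$ at $o$.

The $\varphi_{ab}$ are fixed quadratic polynomials in $\tilde\beta:=B^{-1/2}\beta B^{-1/2}$. At $o$ we have $\tilde\beta=I$, $|d\tilde\beta|^2=4E$ and $|\Delta\tilde\beta|\le C(E+|\tau|)$, where $\Delta=\operatorname{div}\operatorname{grad}$. Apply $\Delta$ to the constant function and use $\Delta|W|^2=2|\nabla W|^2-2\Ric(W,W)$. With $s^2:=\sum|\nabla W_a|^2(o)$, this yields
$$
8\la\Ric(P),\cY\ra\ge2s^2-C\sqrt{EY}\,s-C(E+|\tau|)Y\ge-C(E+|\tau|)Y.\qedhere
$$
\end{proof}

The next lemma says that directions which collapse with bounded curvature cannot keep positive Ricci curvature. Closely related statements, including the toral nature of such directions, are in \cite{BWZ,Ped}, and \L ojasiewicz inequalities were used near toral subalgebras in \cite{Boh}. We give a direct proof of the version we need. It relies on the gap theorem \cite[Theorem 4]{BLS}: every homogeneous space of dimension $d$ satisfies $|\operatorname{Rm}|\le C(d)|\Ric|$.

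\begin{lemma}\label{collapse}
Consider a sequence of invariant metrics on $F$ with bounded Ricci curvature. Assume that $x_\alpha\to0$ for $\alpha\in\cI$, and that the other eigenvalues are bounded below. Then $\limsup r_\cI\le0$.
\end{lemma}

\begin{proof}
We may pass to subsequences. By the gap theorem, the sectional curvatures are bounded. Descending induction on $\gamma$ in \eqref{secsum} then bounds all the $p_{\alpha\beta\gamma}$, and all the $[\alpha\gamma\eta]/x_\gamma$ with $\eta\in\hg$.

Let $\mathcal T$ be the set of triples contained in $\cI\cup\hg$ with at least two indices in $\cI$, and put
$$
\mu:=\max_{\mathcal T}\frac{[\alpha\beta\gamma]}{\max\{x_\alpha,x_\beta,x_\gamma\}}.
$$
By the previous paragraph, $\mu$ is bounded. In \eqref{contr}, the terms of the first two types are at most $2\mu$, those of the third type are eventually nonpositive, and those of the fourth type are at most $o(1)$. So we may assume that $\mu>0$, and it suffices to find one term which is at most $-R\mu$, with $R\to\infty$.

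Take a triple $\{\alpha,\beta,\gamma\}$ realizing $\mu$, and let $x_*$ be its largest eigenvalue. Then $[\alpha\beta\gamma]=\mu x_*\to0$. Apply the \L ojasiewicz gradient inequality \cite[\S6]{BM} to the cubic polynomial $Q([X,X'],X'')$ on a compact ball of $\sog(k)^3$. It provides $\theta<1$ such that
$$
[\alpha\beta\gamma]^\theta\le C\big(|[X_\alpha,X_\beta]|^2+|[X_\beta,X_\gamma]|^2+|[X_\alpha,X_\gamma]|^2\big).
$$
After relabeling, there is therefore an index $\zeta$ with $[\alpha\beta\zeta]/[\alpha\beta\gamma]\to\infty$.

We claim that $x_\zeta/x_*\to\infty$. If $\zeta\in\cI\cup\hg$, then $\{\alpha,\beta,\zeta\}\in\mathcal T$ by \eqref{inv}, and the claim follows from the maximality of $\mu$. Otherwise, $x_\zeta$ is bounded below. By \eqref{inv} again, $\alpha,\beta\in\cI$. The contribution of $\{\alpha,\beta,\zeta\}$ in \eqref{contr} is thus at most
$$
-c\,[\alpha\beta\zeta]\,\frac{x_\zeta}{x_*^2}\le-c\,\frac{[\alpha\beta\zeta]}{[\alpha\beta\gamma]}\,\mu,
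$$
as required.
\end{proof}

\section{$G$-stability}\label{G-sec}

\subsection{The metric $g_H$}\label{gH-sec}
First replace $H$ by $H_0$. The equations $\partial_P\cF_n=0$ and $\frac1n\partial_B\cF_n=0$ depend smoothly on $1/n$, also at $1/n=0$. In the limit, the second one says that $B$ is critical for $\tr B-\log\det B$, so $B=I$. The first one then says that $P$ is critical for $\log\det P-\frac12\tr P$, so $P=2I$. The Jacobian at this point is block triangular and invertible.

Hence, for large $n$, there is a unique solution $g_H$ in a fixed neighborhood of $(2I,I)$, and it satisfies
\begin{equation}\label{gH}
P=2I+O(1/n),\qquad B=I+O(1/n).
\end{equation}
By uniqueness it is invariant under the normalizer of $H_0$ in $\Or(k)$, and so under $H$.

\begin{proof}[Proof of Theorem \ref{main}, (ii)]
For variations $(P^{1/2}e^{tv}P^{1/2},B^{1/2}e^{tf}B^{1/2})$, the Hessian of $\cF_n$ at $g_H$ is
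$$
n|f|^2-|v|^2+O\big(|f|^2+|f||v|+\tfrac1n|v|^2\big).
$$
On $H$-invariant pairs $(v,f)$ and for large $n$, this form is non-degenerate, with positive index $\dim\sym(V)^H$. That number equals $1$ if and only if $V$ is irreducible. Now apply \S\ref{stab-sec}.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
Let $H$ be connected and $\epsilon>0$. For all large $n$, every critical point of $\cF_n$ satisfies $|B-I|<\epsilon$, and every eigenvalue of $P$ lies in $(0,\epsilon)\cup(2-\epsilon,2+\epsilon)$.
\end{proposition}

\begin{proof}
The set of triples $(n,P,B)$, with $n$ real, which solve \eqref{E1} and \eqref{E2} and violate the conclusion is semialgebraic. If $n$ is unbounded on it, then it contains a semialgebraic curve $n\mapsto(P,B)$ defined for all large real $n$. Every semialgebraic function of $n$ is given near infinity by a convergent Puiseux series (see \cite{BCR}). We will show that, along any such curve of critical points, $B\to I$ and each $x_\alpha$ tends to $0$ or to $2$. This is a contradiction.

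Write $\vartheta:=n\frac{d}{dn}$. For a positive semialgebraic function $f$, note that $\vartheta\log f$ has a finite limit, namely the growth exponent of $f$.

\smallskip\noindent{\it Step 1: an identity.}
By \eqref{traces}, the critical value is
$$
\cF_n=nk+d-n\log\det B+\log\det P.
$$
Since the curve consists of critical points, we also have
$$
\vartheta\cF_n=n\,\partial_n\cF_n=n\tr B-n\log\det B-\tfrac1n\Sc(P).
$$
Comparing these and using \eqref{traces}, we obtain
\begin{equation}\label{poh}
E=n(\tr B-k)+n\,\vartheta\log\det B-\vartheta\log\det P+Y-d.
\end{equation}

\smallskip\noindent{\it Step 2: $B$ is bounded.}
Suppose that $\tr B\to\infty$. By \eqref{traces}, $n\tr B\sim2Y$ and $Y/n\to\infty$. Then \eqref{poh} gives $E\sim3Y$, and so $\Sc(P)\sim2nY$. By \eqref{E2}, $|\nabla E|=O(Y)$. It follows from \eqref{E1} and Lemma \ref{bochner} that
$$
|\Ric(P)|^2=n\Sc(P)+n\la\Ric(P),\cE-\cY\ra\le C(n^2Y+nY^2)=o(n^2Y^2).
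$$
This contradicts $|\Ric(P)|^2\ge\Sc(P)^2/d$.

\smallskip\noindent{\it Step 3: $B\to I$ and $\limsup x_d\le2$.}
For integer $n$, the curve gives an Einstein metric on $M$, of volume
$$
c\,(\det P)^{1/2}(\det B)^{-n/2}\prod_{j=1}^k\vol(S^{N-j}).
$$
By Bishop's inequality, this is at most the volume of the round sphere of dimension $nk+d$ and Einstein constant $n$. By Stirling's formula, both the latter volume and the product above equal $(2\pi e/n)^{nk/2}e^{O(\log n)}$. Since $\log\det P=O(\log n)$, we get $\lim\det B\ge1$. So $B^{-1}$ is bounded too.

As $\Ric(P)(e_d,e_d)\ge0$, equation \eqref{E1} gives
\begin{equation}\label{top}
\tfrac14x_d\,|B^{1/2}X_dB^{1/2}|^2\le1+C|B-I|^2/x_d .
\end{equation}
Thus $P$ and $Y$ are bounded, and $\tr B=k+O(1/n)$ by \eqref{traces}. Together with $\lim\det B\ge1$, this forces $B\to I$. Since $|X_d|^2=2$, \eqref{top} now gives $\limsup x_d\le2$.

\smallskip\noindent{\it Step 4: $E$ is bounded and}
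\begin{equation}\label{count}
-\vartheta\log\det P=d-Y+o(1).
\end{equation}
Put $f:=\log B$ and $\Psi:=\tr B-k-\log\det B=(\frac12+o(1))|f|^2$. As $B\to I$, the function $\Psi$ is also a convergent Puiseux series. If it vanishes identically, then $B=I$, $E=0$, and \eqref{count} follows from \eqref{poh}. Otherwise, $\Psi\sim c\,n^{-b}$ with $b>0$.

Since $\tr B-k=O(1/n)$, we have $n(\tr B-k)+n\,\vartheta\tr B=o(1)$. So \eqref{poh} becomes
\begin{equation}\label{poh2}
E=(b+o(1))\,n\Psi-\vartheta\log\det P+Y-d+o(1).
\end{equation}
In a basis which diagonalizes $f$, with eigenvalues $f_i$,
$$
E(P,e^{sf})=\tfrac12\sum_{\alpha,i,j}x_\alpha^{-1}(X_\alpha)_{ij}^2\big(\cosh s(f_i-f_j)-1\big).
$$
Hence $\tr(f\nabla E)=(2+o(1))E$. Pairing \eqref{E2} with $f$ therefore gives
$$
E=(1+o(1))\,n\Psi+o(1).
$$
Substituting in \eqref{poh2},
$$
(1-b+o(1))\,n\Psi=-\vartheta\log\det P+Y-d+o(1).
$$
The right-hand side is bounded, so $b\ge1$. Then $n\Psi$ and $E$ are bounded and the left-hand side tends to zero, which proves \eqref{count}.

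\smallskip\noindent{\it Step 5: the eigenvalues.}
Write $x_\alpha\sim c_\alpha n^{-\omega_\alpha}$, with $\omega_\alpha\ge0$. The metric $nP$ has Ricci operator $I-\cY+\cE$, which is bounded by Steps 3 and 4. Let $\cI:=\{\alpha:\omega_\alpha>1\}$. For $\alpha\in\cI$ we have $\cY(e_\alpha,e_\alpha)\to0$, so $\liminf r_\cI\ge|\cI|$ for the metrics $nP$. Lemma \ref{collapse} shows that $\cI$ is empty.

Letting $n\to\infty$ in \eqref{count},
$$
\sum_\alpha\omega_\alpha=\sum_\alpha\big(1-\tfrac12\lim x_\alpha\big).
$$
An index with $\omega_\alpha>0$ contributes at most $1$ on the left and exactly $1$ on the right. An index with $\omega_\alpha=0$ contributes $0$ on the left and, by Step 3, a nonnegative amount on the right. So equality holds term by term, and $\lim x_\alpha\in\{0,2\}$ for all $\alpha$.
\end{proof}

\subsection{The other Einstein metrics}

\begin{proof}[Proof of Theorem \ref{main}, (i)]
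Fix a small $\epsilon>0$. An invariant Einstein metric $g=(P,B)$ is also a critical point of the functional attached to $H_0$, so Proposition \ref{apriori} applies to it. Let $\cI$ be the set of indices with $x_\alpha<\epsilon$, and let $\cJ$ be the set of the remaining indices of $\qg$. If $\cI$ is empty, then $g=g_H$ by \S\ref{gH-sec}.

Otherwise, let $g_t$ be obtained from $g$ by multiplying the $x_\alpha$, $\alpha\in\cI$, by $e^t$. These metrics are $G$-invariant. By \eqref{scal} and \eqref{ScP},
$$
\Phi(g_t)=-a\,e^{-2t}+b\,e^{-t}-a'e^t+n|\cI|\,t+\text{const},
$$
where
$$
a=\tfrac12\sum_{\substack{\alpha<\beta\text{ in }\cI\\ \gamma\in\cJ}}[\alpha\beta\gamma]\frac{x_\gamma}{x_\alpha x_\beta},\qquad
a'=n\sum_{\alpha\in\cI}\cY(e_\alpha,e_\alpha)+O(\epsilon)=O(\epsilon n).
$$
For $\gamma\in\cJ$ we have $\cY(e_\gamma,e_\gamma)=1+O(\epsilon)$ and $\cE(e_\gamma,e_\gamma)=O(\epsilon^2)$. So $r_\cJ=O(\epsilon n)$ by \eqref{E1}. On the other hand, all the terms of $r_\cJ$ listed in \eqref{contr} are nonnegative, and those with two indices in $\cI$ add up to at least $a/2$. Hence $a=O(\epsilon n)$.

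The first derivative of $\Phi(g_t)$ vanishes at $t=0$. Using this to eliminate $b$, the second derivative equals
$$
n|\cI|-2a-2a'\ge n(|\cI|-C\epsilon).
$$
The variation has trace $|\cI|\le d$, and $\dim M\ge nk$. So \eqref{test} holds if $\epsilon$ is small and $n$ is large.
\end{proof}

\section{A lower bound for the Lichnerowicz Laplacian}\label{L-sec}

In this section and the next, $V$ is $H$-irreducible, so $B$ is scalar. We rescale $g_H$ so that $B=I$. It still satisfies $P=2I+O(1/n)$. Rescaling the second equation in \eqref{traces} accordingly gives
\begin{equation}\label{rho}
\rho=N-2-\tfrac1k\tr P=N-2-\tfrac{2d}k+O(1/n).
\end{equation}
The projection onto the Grassmannian is a Riemannian submersion with totally geodesic fibers.

A symmetric $2$-tensor is a $K$-equivariant function $T:G\to\sym(\pg)$. Relative to $\pg=\mg\oplus\qg$, write
$$
T=\left[\begin{matrix}u&a\\a^t&v\end{matrix}\right],\qquad a_\alpha:=ae_\alpha\in\mg .
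$$
Let $D_X$ denote the derivative along the left-invariant field $X$. For $X\in\sog(k)\oplus\sog(n)$, let $[X,u]$ be the commutator of $u$ with $\operatorname{ad}X|_\mg$. Equivariance gives $D_Xu=-[X,u]$ for $X\in\hg\oplus\sog(n)$.

Sums over $X$ or $Z$ run over $Q$-orthonormal bases, with $Z\in\mg$, and $\|\cdot\|$ is the $L^2$-norm. Let $A_\alpha$ be the skew-symmetric operator $z\mapsto\sqrt{x_\alpha}X_\alpha z$ on $\mg$. It has bounded operator norm, and $\la A_\alpha,A_\beta\ra=2nx_\alpha\delta_{\alpha\beta}$. Put
$$
\cD(a):=\sum_Z\|D_Za\|^2,\qquad\cV(u):=\sum_{X\in\sog(k)}\|D_Xu\|^2,\qquad\delta_\alpha u:=\sum_Z(D_Zu)A_\alpha Z,
$$
and define $\cD(u)$, $\cD(v)$ in the same way. Finally, let
$$
\cQ_0(u):=\sum_{X\in\sog(N)}\|D_Xu\|^2-2(N-2)\|u\|^2+\tfrac12\sum_{X\in\sog(k)}\|[X,u]\|^2-\tfrac12\cV(u).
$$

\begin{proposition}\label{lower}
For large $n$ and every $T$,
\begin{align*}
\cQ(T)\ge{}&\cQ_0(u)+\|v\|^2+n\|a\|^2+2\cD(a)\\
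&-4\sum_\alpha\la\delta_\alpha u,a_\alpha\ra-\tfrac Cn\big(\|u\|^2+\cV(u)\big).
\end{align*}
If $a=0$ and $v=0$, then $\cQ(T)\le\cQ_0(u)+C\|u\|^2+\frac Cn\cV(u)$.
\end{proposition}

\begin{proof}
We have $\nabla_XT=D_XT+[\Lambda(X),T]$, where $\Lambda$ is the Nomizu map of the metric. The Koszul formula gives
$$
\Lambda(Z)=\left[\begin{matrix}0&C_Z\\-C_Z^t&0\end{matrix}\right],\quad C_Ze_\alpha=-\tfrac12A_\alpha Z,\qquad
\Lambda(e_\alpha)|_\mg=\big(1-\tfrac{x_\alpha}2\big)\operatorname{ad}e_\alpha .
$$
The operator $\Lambda(e_\alpha)$ preserves both $\mg$ and $\qg$. It is $O(1/n)$ on $\mg$ and bounded on $\qg$.

\smallskip\noindent{\it Vertical derivatives.} The $\mg\mg$-block of $\sum\|\nabla_{e_\alpha}T\|^2$ equals
\begin{equation}\label{vert}
\tfrac12\sum_{X\in\qg}\|D_Xu\|^2+O(1/n)\big(\|u\|^2+\cV(u)\big).
\end{equation}
We discard the other blocks, which are nonnegative and vanish if $a=0$ and $v=0$.

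\smallskip\noindent{\it Horizontal derivatives.} The sum $\sum\|\nabla_ZT\|^2$ equals
\begin{align*}
\sum_Z\Big(&\|D_Zu+C_Za^t+aC_Z^t\|^2+2\|D_Za+C_Zv-uC_Z\|^2\\
&+\|D_Zv-C_Z^ta-a^tC_Z\|^2\Big).
\end{align*}
Note that $\sum|C_Za^t|^2=(n+O(1))|a|^2$ and $\sum|C_Z^ta|^2=O(|a|^2)$. So the terms of order zero in $a$ add up to $(2n+O(1))\|a\|^2$. After integration by parts, the terms mixing $u$ and $a$ add up to $-4\sum\la\delta_\alpha u,a_\alpha\ra$. Those mixing $v$ and $a$ add up to
$$
-8\sum_Z\la D_Zv,C_Z^ta\ra\ge-\cD(v)-C\|a\|^2.
$$
With $W_\alpha:=\sum_\beta v_{\alpha\beta}A_\beta$, the horizontal derivatives thus contribute at least
\begin{equation}\label{hor}
\cD(u)+2\cD(a)+(2n-C)\|a\|^2-4\sum\la\delta_\alpha u,a_\alpha\ra+\tfrac12\sum\|uA_\alpha-W_\alpha\|^2,
\end{equation}
with equality if $a=0$ and $v=0$.

\smallskip\noindent{\it Curvature.} The isometry $\diag(I_k,-I_n)$ shows that $\mathring R$ does not mix $a$ with $u\oplus v$. On the $a$-block, $\mathring R$ commutes with $\SO(n)$, so it has the form $R'\otimes I_n$. The entries of $R'$ are computed in the totally geodesic submanifold $V_k(\RR^{k+1})/H$, hence are bounded. So $\la\mathring Ra,a\ra=O(|a|^2)$.

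Let $\check R$ be the curvature of the Grassmannian. For orthonormal $Z,Z'\in\mg$, O'Neill's formulas give
$$
\sec(Z,Z')=\sec_{\check R}(Z,Z')-\tfrac34\sum_\alpha\la A_\alpha Z,Z'\ra^2,\qquad\sec(Z,e_\alpha)=\tfrac14|A_\alpha Z|^2,
$$
and the second formula extends linearly in $A$ to every unit vertical vector. The Grassmannian is a symmetric space with Einstein constant $N-2$. Its Weitzenb\"ock curvature term is the Casimir operator of the isotropy algebra, that is,
$$
-2\la\mathring{\check R}u,u\ra=\sum_{X\in\sog(k)\oplus\sog(n)}|[X,u]|^2-2(N-2)|u|^2.
$$
Diagonalizing $u$ and $v$, we obtain
\begin{align}
-2\la\mathring RT,T\ra={}&\sum_{X\in\sog(k)\oplus\sog(n)}|[X,u]|^2-2(N-2)|u|^2\label{curv}\\
&+\tfrac32\sum\la A_\alpha u,uA_\alpha\ra-\sum\la uA_\alpha,W_\alpha\ra+O(|a|^2+|v|^2).\notag
\end{align}

\smallskip\noindent{\it Conclusion.} Put $S_\alpha:=A_\alpha u+uA_\alpha-W_\alpha$. The terms containing $A_\alpha$ in \eqref{hor} and \eqref{curv} combine as
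$$
\tfrac12|uA_\alpha-W_\alpha|^2+\tfrac32\la A_\alpha u,uA_\alpha\ra-\la uA_\alpha,W_\alpha\ra=\tfrac12|S_\alpha|^2-\tfrac14|[A_\alpha,u]|^2,
$$
and $\frac14\sum|[A_\alpha,u]|^2=\frac12\sum_{X\in\qg}|[X,u]|^2+O(|u|^2/n)$. Since $D_Xu=-[X,u]$ on $\hg\oplus\sog(n)$,
\begin{align*}
\cQ_0(u)={}&\cD(u)+\sum_{X\in\sog(k)\oplus\sog(n)}\|[X,u]\|^2-2(N-2)\|u\|^2\\
&+\tfrac12\sum_{X\in\qg}\big(\|D_Xu\|^2-\|[X,u]\|^2\big).
\end{align*}
These are exactly the main terms in $u$ found above. Finally,
$$
3n|v|^2\le\sum|W_\alpha|^2\le2\sum|S_\alpha|^2+C|u|^2,
$$
so $\frac12\sum|S_\alpha|^2-C|v|^2\ge|v|^2-\frac Cn|u|^2$ for large $n$. Adding \eqref{vert}, \eqref{hor} and \eqref{curv} gives the lower bound. If $a=0$ and $v=0$, nothing was discarded and $\sum|S_\alpha|^2\le C|u|^2$, which gives the upper bound.
\end{proof}

\section{Stability}\label{full-sec}

The form $\cQ$ and the TT conditions are $G$-invariant, so we may work in one isotypic component at a time. Let $V_\gamma$ be the irreducible representation of $\SO(N)$ with highest weight $\gamma$, and put $|\gamma|:=\sum|\gamma_i|$. Its Casimir constant is
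$$
c_\gamma=\sum_i|\gamma_i|\big(|\gamma_i|+N-2i\big)\ge\big(\tfrac N2-1\big)|\gamma|,
$$
by Chebyshev's sum inequality. On tensors of type $\gamma$, the first term of $\cQ_0(u)$ equals $c_\gamma\|u\|^2$, and so $\cV(u)\le c_\gamma\|u\|^2$.

If $c_\gamma<5N$ and $N$ is large, then $|\gamma|\le10$. In this case, $V_\gamma\subset(\RR^N)^{\otimes|\gamma|}$, $c_\gamma=|\gamma|N+O(1)$, and $D_X$ is bounded for unit $X\in\sog(k)$. Therefore,
\begin{equation}\label{Q0}
\cQ_0(u)=\big((|\gamma|-2)N+O(1)\big)\|u\|^2 .
\end{equation}

A tensor of type $\gamma$ is a sum of functions $y\mapsto\mathbf T(y^{-1}w)$ on $G$, with $w\in V_\gamma$ and $\mathbf T\in\Hom_K(V_\gamma,\sym(\pg))$. By Schur's orthogonality relations, we may compute with a single $\mathbf T$. The $L^2$-norm then becomes the Hilbert--Schmidt norm, and $D_X$ becomes composition with $-\gamma(X)$. We call $U$ the block of $\mathbf T$ corresponding to $u$. It takes values in
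\begin{equation}\label{symm}
\sym(\mg)=\big(\sym(V)\otimes I_n\big)\oplus\big(\sym(V)\otimes S^2_0\RR^n\big)\oplus\big(\Lambda^2V\otimes\Lambda^2\RR^n\big).
\end{equation}

\subsection{Case $|\gamma|\ge3$}\label{big-sec}
Integration by parts gives
$$
4\Big|\sum\la\delta_\alpha u,a_\alpha\ra\Big|\le2\cD(a)+C\|u\|^2.
$$
If $c_\gamma\ge5N$, then $\cQ_0(u)\ge(\frac12c_\gamma-2N)\|u\|^2\ge\frac1{10}c_\gamma\|u\|^2$. Otherwise, $\cQ_0(u)\ge(N-C)\|u\|^2$ by \eqref{Q0}. In both cases, Proposition \ref{lower} shows that $\cQ$ is positive definite on the whole isotypic component.

\subsection{Case $|\gamma|=1$}\label{one-sec}
Here $V_\gamma=V\oplus\RR^n$. By \eqref{symm}, the possible maps $U$ form a space isomorphic to $\Hom_H(V,S^2V)$. If this space is zero, then $u=0$, and $\cQ$ is positive definite by Proposition \ref{lower}.

Otherwise, take $T=u\ne0$. By \eqref{Q0} and the upper bound in Proposition \ref{lower}, $\cQ(T)<0$. As $k\ge2$ and $V$ is irreducible, $K$ fixes no nonzero vector of $\RR^N$, so there are no nonzero functions of type $\gamma$. Hence $T=T_0+\delta^*\omega$, where $T_0$ is TT and $\omega$ is of type $\gamma$, and therefore coclosed. By \S\ref{stab-sec}, $\cQ(T_0)\le\cQ(T)<0$. So $g_H$ is unstable.

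\subsection{Case $|\gamma|=2$}\label{two-sec}
Here $V_\gamma$ consists of the traceless matrices
$$
w=\left[\begin{matrix}w_1&y\\ \varepsilon y^t&w_2\end{matrix}\right],\qquad w^t=\varepsilon w,
$$
for $\varepsilon=1$ or $\varepsilon=-1$. The Casimir constant is $2N$ if $\varepsilon=1$, and $2N-4$ if $\varepsilon=-1$. By \eqref{symm}, $U=U_1+U_2$, where
$$
U_1(w)z=\nu(w_1)\,z,\qquad U_2(w)z=j\,z\,w_2^0 .
$$
Here $\nu$ is an $H$-equivariant linear map with values in $\sym(V)$, $j$ is an $H$-invariant $k\times k$ matrix with $j^t=\varepsilon j$, and $w_2^0$ is the traceless part of $w_2$. Note that $|U_1|^2\asymp n|\nu|^2$ and $|U_2|^2\asymp n^2|j|^2$.

Write $u=u_1+u_2$ accordingly, and $u_1=u_0+u_s$, where $u_0$ is traceless and $u_s$ is scalar. We first show that on a TT-tensor $T$, both $u_s$ and $u_2$ are negligible. Since $\tr u_2=0$ and $\tr u=-\tr v$,
\begin{equation}\label{us}
\|u_s\|^2\le\tfrac Cn\|T\|^2 .
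\end{equation}

For a $k\times k$ matrix $R$, put $\delta_Ru:=\sum_Z(D_Zu)(Rz)$. This corresponds to the map
$$
w\mapsto-\sum_ZU([Z,w])\,Rz.
$$
It depends only on the block $y$, and for off-diagonal $w$ we have
$$
[Z,w]=\diag\big(\varepsilon zy^t+yz^t,\ -z^ty-\varepsilon y^tz\big).
$$
Sum over the matrix units $z$. The contribution of $U_1$ is $R'y$, where $R'$ is a $k\times k$ matrix with $|R'|\le C|\nu||R|$. Since $\sum zz^t=nI$ and $\sum zy^tz=y$, the contribution of $U_2$ is $(n+O(1))\,jRy$. As $y$ ranges over a space of dimension $nk$, it follows that
\begin{equation}\label{delta}
\begin{gathered}
\|\delta_Ru_1\|\le C|R|\,\|u_1\|,\qquad\|\delta_Ru_2\|\le C|R|\sqrt n\,\|u_2\|,\\
\|\delta_Iu_2\|\ge c\sqrt n\,\|u_2\|.
\end{gathered}
\end{equation}

By the formulas for $\Lambda$ in \S\ref{L-sec}, the $\mg$-component of $\operatorname{div}T$ is
$$
\delta_Iu-\tfrac12\sum A_\alpha a_\alpha+\sum(\nabla_{e_\alpha}a)e_\alpha ,
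$$
and the last two terms have norm $O(\|a\|)$. So $\operatorname{div}T=0$ and \eqref{delta} give
\begin{equation}\label{u2}
\|u_2\|^2\le\tfrac Cn\|T\|^2,\qquad\|\delta_\alpha u\|\le C\|T\|.
\end{equation}
In particular,
$$
4\Big|\sum\la\delta_\alpha u,a_\alpha\ra\Big|\le\tfrac n2\|a\|^2+\tfrac Cn\|T\|^2.
$$

The three pieces $u_0,u_s,u_2$ take values in orthogonal $\sog(k)$-invariant subspaces of $\sym(\mg)$, so they are $\cQ_0$-orthogonal. By \eqref{Q0}, \eqref{us} and \eqref{u2},
$$
\cQ_0(u)\ge\cQ_0(u_0)-\tfrac Cn\|T\|^2.
$$
The Casimir constants of $\sog(k)$ on $S_0^2V$ and $\Lambda^2V$ are $2k$ and $2k-4$. Since $u_0$ takes values in $S^2_0V\otimes I_n$, we have $\sum_{X\in\sog(k)}\|[X,u_0]\|^2=2k\|u_0\|^2$. Since it depends only on $w_1$, we have $\cV(u_0)\le2k\|u_0\|^2$ if $\varepsilon=1$, and $\cV(u_0)=(2k-4)\|u_0\|^2$ if $\varepsilon=-1$. Therefore,
$$
\cQ_0(u_0)\ge4\|u_0\|^2\quad(\varepsilon=1),\qquad\cQ_0(u_0)=2\|u_0\|^2\quad(\varepsilon=-1).
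$$
Proposition \ref{lower} now yields
$$
\cQ(T)\ge2\|u_0\|^2+\|v\|^2+\tfrac n2\|a\|^2-\tfrac Cn\|T\|^2\ge\tfrac12\|T\|^2
$$
for every TT-tensor of type $\gamma$ and all large $n$.

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
On invariant TT-tensors, i.e., for $\gamma=0$, the form $\cQ$ is positive definite by part (ii). The other types are covered by \S\S\ref{big-sec}--\ref{two-sec}. All constants depend only on $k$ and $H_0$.
\end{proof}

\subsection{The first eigenvalue}

\begin{proof}[Proof of Theorem \ref{main}, (iv)]
A function $\varphi$ of type $\gamma$ satisfies
$$
\|d\varphi\|^2=c_\gamma\|\varphi\|^2-\big(\tfrac12+O(1/n)\big)\sum_{X\in\sog(k)}\|D_X\varphi\|^2 .
$$
If $|\gamma|\ge3$, this is at least $(\frac52-o(1))N\|\varphi\|^2$, which exceeds $2\rho\|\varphi\|^2$. There are no nonzero functions with $|\gamma|=1$. The $K$-fixed vectors of $S^2_0\RR^N$ are the multiples of $\diag(nI_k,-kI_n)$. They are fixed by $\SO(k)$, and give the eigenvalue $2N>2\rho$.

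A nonzero $K$-fixed vector of $\Lambda^2\RR^N$ is an $H$-invariant element of $\Lambda^2V$. By irreducibility it is a multiple of a complex structure, so $H\subset\U(k/2)$ up to conjugation. The corresponding eigenvalues are $\lambda=2(N-2)-(k-2)+O(1/n)$. By \eqref{rho},
$$
\lambda-2\rho=\tfrac{4d}k-(k-2)+O(1/n)=\tfrac4k\big(\dim\U(k/2)-\dim H\big)+O(1/n).
$$
This is positive for large $n$ unless $H=\U(k/2)$. Hence $\lambda_1>2\rho$, and dynamical stability follows from \S\ref{stab-sec}.
\end{proof}

\section{Examples}\label{ex-sec}

Throughout this section, $N$ is large in the sense of Theorem \ref{main}. Table \ref{tab} gives the type of $g_H$ for some representations.

\begin{table}[ht]
{\small
$$
\begin{array}{c|c|c}
H&V&\text{Type of }g_H\\ \hline\hline
\text{any, with }-I\in H&\text{irreducible}&\textbf{stable}\\ \hline
\SU(m),\ m\ge2&\mathbb C^m&\textbf{stable}\\ \hline
G_2&\RR^7&\textbf{stable}\\ \hline
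\text{simple, not of type }A_m\ (m\ge2)&\text{adjoint}&\textbf{stable}\\ \hline
\SO(3)&\RR^{2j+1},\ j\text{ odd}&\textbf{stable}\\ \hline
\SO(3)&\RR^{2j+1},\ j\ge2\text{ even}&G\text{-stable, unstable}\\ \hline
\mathrm{PSU}(m),\ m\ge3&\text{adjoint}&G\text{-stable, unstable}\\ \hline
F_4&\RR^{26}&G\text{-stable, unstable}\\ \hline
\text{symmetric group }S_{k+1}&\RR^k&G\text{-stable, unstable}\\ \hline
\text{any}&\text{reducible}&G\text{-unstable}\\ \hline\hline
\end{array}
$$}
\caption{The metric $g_H$ on $V_k(\RR^N)/H$. All the other invariant Einstein metrics are $G$-unstable. The stable ones are dynamically stable, except possibly for $H=\U(k/2)$.}
\label{tab}
\end{table}

\begin{example}
If $-I\in H$, it acts by $-1$ on $V$ and trivially on $S^2V$, so $\Hom_H(V,S^2V)=0$. This covers every irreducible half-integer spin representation of $\SU(2)$, and $\mathrm{Spin}(7)\subset\SO(8)$. It also covers finite groups such as the Weyl group of $E_8$. Thus the Stiefel manifold $V_k(\RR^N)$ has finite quotients with a dynamically stable Einstein metric, although all of its own invariant Einstein metrics are unstable.
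\end{example}

\begin{example}
Consider the flag manifolds
$$
\SO(N)/\U(k_1)\times\dots\times\U(k_s)\times\SO(n),
$$
with $k_1,\dots,k_s$ fixed and $n$ large. If $s\ge2$, every invariant Einstein metric is $G$-unstable. If $s=1$, there is exactly one $G$-stable Einstein metric up to scaling, and it is stable. For $k_1\ge2$ it is the K\"ahler--Einstein metric, which is $G$-stable by \cite[\S3.1]{LW}.
\end{example}

\begin{example}
The generalized Wallach spaces $\SO(l+m+n)/\SO(l)\times\SO(m)\times\SO(n)$ with $l,m,n$ pairwise different were left out of \cite{LW}, because their Einstein metrics are not known explicitly. For fixed $l,m$ and large $n$, all of these metrics are $G$-unstable.
\end{example}

\begin{thebibliography}{BWZ}

\bibitem[ADN]{ADN} {\sc A. Arvanitoyeorgos, V.V. Dzhepko, Yu.G. Nikonorov}, Invariant Einstein metrics on some homogeneous spaces of classical Lie groups, arXiv:math/0612504.

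\bibitem[ASS]{ASS} {\sc A. Arvanitoyeorgos, Y. Sakane, M. Statha}, Homogeneous Einstein metrics on Stiefel manifolds associated to flag manifolds with two isotropy summands, arXiv:1810.01292.

\bibitem[Be]{Bes} {\sc A. Besse}, {\it Einstein manifolds}, Springer, 1987.

\bibitem[BM]{BM} {\sc E. Bierstone, P. Milman}, Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES} {\bf 67} (1988), 5--42.

\bibitem[BCR]{BCR} {\sc J. Bochnak, M. Coste, M.-F. Roy}, {\it Real algebraic geometry}, Springer, 1998.

\bibitem[B\"o]{Boh} {\sc C. B\"ohm}, Homogeneous Einstein metrics and simplicial complexes, {\it J. Differential Geom.} {\bf 67} (2004), 79--165.

\bibitem[BLS]{BLS} {\sc C. B\"ohm, R. Lafuente, M. Simon}, Optimal curvature estimates for homogeneous Ricci flows, arXiv:1604.02625.

\bibitem[BWZ]{BWZ} {\sc C. B\"ohm, M. Wang, W. Ziller}, A variational approach for compact homogeneous Einstein manifolds, {\it Geom. Funct. Anal.} {\bf 14} (2004), 681--733.

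\bibitem[CH]{CH} {\sc H.-D. Cao, C. He}, Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type, arXiv:1304.2697.

\bibitem[DK]{DK} {\sc W. Dickinson, M. Kerr}, The geometry of compact homogeneous spaces with two isotropy summands, {\it Ann. Global Anal. Geom.} {\bf 34} (2008), 329--350.

\bibitem[ES]{ES} {\sc J. Eells, J.H. Sampson}, Harmonic mappings of Riemannian manifolds, {\it Amer. J. Math.} {\bf 86} (1964), 109--160.

\bibitem[J]{Jen} {\sc G. Jensen}, Einstein metrics on principal fibre bundles, {\it J. Differential Geom.} {\bf 8} (1973), 599--614.

\bibitem[Ko]{Koi} {\sc N. Koiso}, Rigidity and stability of Einstein metrics: the case of compact symmetric spaces, {\it Osaka J. Math.} {\bf 17} (1980), 51--73.

\bibitem[Kr]{Kro} {\sc K. Kr\"oncke}, Stability of Einstein metrics under Ricci flow, arXiv:1312.2224.

\bibitem[LL]{LL} {\sc E.A. Lauret, J. Lauret}, The stability of standard homogeneous Einstein manifolds, arXiv:2112.08469.

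\bibitem[LT]{LT} {\sc E.A. Lauret, A. Tolcachier}, Linear stability of Perelman's $\nu$-entropy of standard Einstein manifolds, arXiv:2506.12435.

\bibitem[L]{Lau} {\sc J. Lauret}, On the stability of homogeneous Einstein manifolds, arXiv:2105.06336.

\bibitem[LW]{LW} {\sc J. Lauret, C. Will}, On the stability of homogeneous Einstein manifolds II, arXiv:2107.00354.

\bibitem[P]{Ped} {\sc F. Pediconi}, Diverging sequences of unit volume invariant metrics with bounded curvature, arXiv:1812.08074.

\bibitem[S]{Sch} {\sc P. Schwahn}, The Lichnerowicz Laplacian on normal homogeneous spaces, arXiv:2304.10607.

\bibitem[SSW]{SSW} {\sc P. Schwahn, U. Semmelmann, G. Weingart}, Stability of the non-symmetric space $E_7/\mathrm{PSO}(8)$, {\it Adv. Math.} {\bf 432} (2023).

\bibitem[WW]{WW} {\sc C. Wang, M.Y. Wang}, Instability of some Riemannian manifolds with real Killing spinors, arXiv:1810.04526.

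\end{thebibliography}

\end{document}
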